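\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{On big Ramsey degrees for triangle-constrained amalgamation classes}
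\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a strong amalgamation class in a finite binary language has finite big Ramsey degrees whenever it is defined by forbidden triangles and its limit weakly eliminates imaginaries. The same holds after adding finitely many Henson constraints. This extends Zucker's theorem on binary free amalgamation classes, with no assumption on how amalgams or completions are formed. In particular, all these classes have precompact Ramsey expansions.
\end{abstract}

Given a finite coloring of the $n$-element subsets of $\omega$, Ramsey's theorem provides an infinite set on which it is constant. If $\omega$ carries a structure and the infinite set must be a copy of that structure, one color is usually too much to ask. The number of colors needed may still be bounded, as Laver and Devlin \cite{Dev} showed for the rational order. Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} gave the general definition. Let $\cK$ be a \fr class with limit $\bK$. The \emph{big Ramsey degree} of $\bB\in\cK$ is the least $\ell$ such that every finite coloring of $\emb(\bB,\bK)$ takes at most $\ell$ values on $\eta\circ\emb(\bB,\bK)$ for some $\eta\in\emb(\bK,\bK)$. The basic problem is to decide for which classes all these degrees are finite.

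Following Dobrinen's work on the Henson graphs \cite{Dob0,Dob}, Zucker \cite{Zuc} proved finiteness for every finitely constrained \emph{free} amalgamation class in a finite binary language. The exact degrees were then found in \cite{Exact}. One cannot allow infinitely many constraints, by Sauer \cite{Sauer}, or ternary relations, by a recent example of Hu \cite{Hu}. This leaves the assumption that the amalgamation is free. Zucker points out where his argument depends on it: putting no relation between two points is always safe.

Several classes without such a safe relation have since been treated. Hubi\v{c}ka \cite{Hub} handled partial orders using the Carlson--Simpson theorem. Balko, Chodounsk\'y, Hubi\v{c}ka, Kone\v{c}n\'y, Ne\v{s}et\v{r}il and Vena \cite{Cycles} extended his method to classes in which a partial structure can be completed as soon as its induced cycles can. They also announced a version allowing irreducible obstacles of bounded size. These results take as input a description of the partial structures which have completions. So does the theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN} on \emph{small} Ramsey degrees. Amalgamation only tells us that one missing pair can be filled in, and the required description has been obtained separately for each family, sometimes with considerable effort \cite{Metric}.

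We show that for a large family of classes, no such description is needed. A class is \emph{triangle-constrained} if a finite structure belongs to it exactly when its substructures with at most three points do. Linear orders, partial orders and metric spaces are examples. \emph{Henson constraints} are further forbidden structures built from relations which amalgamation can avoid (Definition~\ref{Def:Henson}). These two kinds of constraint are the main ingredients of Cherlin's catalogues of binary homogeneous structures \cite{Che,Che2}. Kone\v{c}n\'y \cite{Kon} has conjectured a description of the primitive triangle-constrained classes with symmetric relations as generalized metric spaces. Our proof uses no classification.

Call a strong amalgamation class \emph{connected} if any one-point extension of a finite structure can be turned into any other, with a new point of the same sort, by changing one pair at a time within the class. This holds whenever the \fr limit weakly eliminates imaginaries (Proposition~\ref{Prop:WEI}).

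\begin{theorem*}
Let $\cK_0$ be a triangle-constrained strong amalgamation class in a finite binary relational language. Suppose that its limit weakly eliminates imaginaries, or more generally that $\cK_0$ is connected. Then for every finite, possibly empty, set $\cF$ of Henson constraints, the class $\cK=\cK_0\cap\Forb(\cF)$ has finite big Ramsey degrees.
\end{theorem*}

Zucker's theorem is the case in which $\cK_0$ constrains only single points. Even the consequence that these classes have finite small Ramsey degrees, hence precompact Ramsey expansions, appears to be new. It bears on the question of Bodirsky, Pinsker and Tsankov \cite{BPT} on the existence of Ramsey expansions, although we do not show that the expansion has a finite language. For general $\omega$-categorical structures, precompact Ramsey expansions need not exist \cite{EHN,Parity}. We do not settle the big Ramsey problem for all finitely constrained binary classes; what remains is stated at the end.

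The new ingredient is Theorem~\ref{Thm:Hub}. Take a partial structure which has a completion, and add a point joined to all the others without creating a forbidden triangle. The result need not have a completion. We prove that it does if the original structure already contained, in each sort, a point joined to all the others. The proof moves a copy of one of these points through a completion, one pair at a time, and drags the new point along with it.

The rest of the argument combines earlier ideas. We code points by words and join two words when they are compatible letter by letter, as in \cite{Hub,Cycles}. The Henson constraints are controlled by versions of the age maps and auxiliary copies of \cite{Zuc}. Our one substantial external tool is the Ramsey theorem for trees with a successor operation \cite{Succ}, and our tree is modeled on the one used there to reprove Zucker's theorem.

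Section~\ref{Sec:Networks} introduces partial structures and the hypotheses of the main theorem, and Section~\ref{Sec:Hubs} proves the completion theorem. Section~\ref{Sec:Tree} defines a tree and its Ramsey theorem. Section~\ref{Sec:Words} builds a partial structure from the tree and maps it into $\bK$. Section~\ref{Sec:Envelopes} finds a copy of $\bK$ in it with bounded envelopes, and Section~\ref{Sec:Structures} concludes.

\subsection*{Notation}

We write $n=\{0,\dots,n-1\}$. A sequence $t$ has length $|t|$, entries $t(0),t(1),\dots$, and initial segments $t|_m$. The result of appending one entry $\sigma$ is $t\cat\sigma$. Binary languages may contain unary symbols.

\section{Networks and Henson constraints}\label{Sec:Networks}

\textbf{We now fix} a triangle-constrained strong amalgamation class $\cK_0$ in a finite binary relational language, with limit $\bM$. A \emph{sort} is an orbit of $\aut(\bM)$ on points, and a \emph{label} is an orbit on ordered pairs. There are finitely many of each. We write $\rho(x,y)$ for the label of $(x,y)$, and call this label \emph{proper} if $x\neq y$. By homogeneity, sorts and labels are just quantifier-free types, so they make sense in members of $\cK_0$.

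We use the triangle constraints in the following form.

\begin{lemma}\label{Lem:Helly}
Let $z_0,\dots,z_n\in\bM$, and let $r_0,\dots,r_n$ be labels. If any one or two of the conditions $\rho(w,z_i)=r_i$ can be satisfied by some $w\in\bM$, then all of them can.
\end{lemma}

\begin{proof}
If some $r_i$ is improper, take $w=z_i$. Otherwise the conditions describe a one-point extension of $\{z_0,\dots,z_n\}$, which is well defined since $z_i=z_j$ forces $r_i=r_j$. Its substructures with at most three points lie in $\cK_0$. So it lies in $\cK_0$, and it is realized in $\bM$.
\end{proof}

\begin{defin}
A \emph{network} is a graph $N$ with a sort on each vertex and a label $\rho_N(x,y)$ on each ordered pair of adjacent vertices. Labels must agree with the sorts, and $\rho_N(y,x)$ must be the reverse of $\rho_N(x,y)$. A \emph{solution} is a map $h\colon N\to\bM$, not necessarily injective, which preserves sorts and the labels of edges. We call $N$ \emph{solvable} if it has a solution, \emph{coherent} if each of its triangles is solvable, and \emph{proper} if all its labels are proper. A \emph{hub} is a vertex adjacent to every other vertex.
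\end{defin}

We regard members of $\cK_0$ as complete networks. By Lemma~\ref{Lem:Helly}, a finite complete coherent network can be solved one vertex at a time.

A finite proper network with a solution $h$ has an injective solution. Indeed, suppose $h(x)=h(x')$ for some $x'\neq x$. Strong amalgamation gives a point outside $h[N]$ with the same type as $h(x)$ over $h[N]\setminus\{h(x)\}$. This set contains the images of the neighbors of $x$, so we may move $x$ to the new point.

\begin{defin}\label{Def:Henson}
A set $\cH$ of proper labels, closed under reversal, is \emph{avoidable} if in any member of $\cK_0$, the label of any one pair can be replaced by a label outside $\cH$ without leaving $\cK_0$. A set $\cF\subseteq\cK_0$ of structures with at least two points is a \emph{set of Henson constraints} if the labels between distinct points of its members all lie in a single avoidable set.
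\end{defin}

\textbf{We also fix} a finite set $\cF$ of Henson constraints and an avoidable set $\cH$ witnessing this. Let $\cK=\cK_0\cap\Forb(\cF)$ consist of the members of $\cK_0$ embedding no member of $\cF$. This is a strong amalgamation class: amalgamate in $\cK_0$, then move the labels of the new pairs out of $\cH$ one at a time. Let $\bK$ be its limit. A graph with labeled edges is \emph{$\cF$-free} if none of its cliques is labeled like a member of $\cF$.

\begin{lemma}\label{Lem:Complete}
Let $N$ be a countable, proper, $\cF$-free network whose finite subnetworks are solvable. Then there is an injection $N\to\bK$ preserving sorts and the labels of edges.
\end{lemma}

\begin{proof}
An injective solution completes any finite subnetwork to a member of $\cK_0$. Move the labels of the non-adjacent pairs out of $\cH$. A copy of a member of $\cF$ in the result would be a clique of $N$, so the result lies in $\cK$. By K\"onig's lemma, $N$ has a completion with age contained in $\cK$, and this embeds into $\bK$.
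\end{proof}

\begin{defin}
We call $\cK_0$ \emph{connected} if for every finite $X\subseteq\bM$ and all $y,y'\in\bM$ of the same sort, there are $y=y_0,\dots,y_m=y'$ of that sort such that for each $i<m$, at most one $x\in X$ has $\rho(y_i,x)\neq\rho(y_{i+1},x)$.
\end{defin}

It suffices to check this for $y,y'\notin X$, since by strong amalgamation each $x\in X$ has the same type over $X\setminus\{x\}$ as some point outside $X$.

Recall that $\bM$ \emph{weakly eliminates imaginaries} if every definable relation has a least algebraically closed set of parameters over which it is definable.

\begin{prop}\label{Prop:WEI}
If $\bM$ weakly eliminates imaginaries, then $\cK_0$ is connected.
\end{prop}

\begin{proof}
We may assume $X\neq\emptyset$. Let $U$ be the set of points reachable from $y$ by chains as above. For each $x\in X$, the set $U$ is a union of types over $X\setminus\{x\}$, so it is definable over $X\setminus\{x\}$. These parameter sets are algebraically closed by strong amalgamation, and their intersection is empty. Hence $U$ is definable without parameters, and it is the whole sort of $y$.
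\end{proof}

\begin{exa}\label{Exa:Basic}\mbox{}
\begin{enumerate}
\item Let $\cK_0$ constrain only single points. It is connected, and the labels carrying some relation between two distinct points form an avoidable set. The resulting classes $\cK$ are the finitely constrained binary free amalgamation classes.
\item Linear orders are connected, since a new point can pass the old ones one at a time. So are partial orders: remove maximal elements from the down-set of the new point, and minimal elements from its up-set, until both are empty.
\item Metric spaces with distances in $\{1,\dots,\delta\}$, where $\delta\geq3$, are connected: repeatedly add $1$ to a smallest distance from the new point until all equal $\delta$. The set $\{1,\delta\}$ is avoidable, since the triangle inequality only gives upper bounds which are at least $2$ and lower bounds which are at most $\delta-1$.
\end{enumerate}
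\end{exa}

\section{Adding a hub}\label{Sec:Hubs}

We begin with two ways of changing a network. Neither requires connectedness.

\begin{lemma}\label{Lem:Move}
Let $P$ and $P'$ be finite coherent networks which differ only in the label of one edge $zb$, where $b$ is a hub. Then $P$ is solvable iff $P'$ is.
\end{lemma}

\begin{proof}
Let $h$ solve $P$. We look for a new image $w$ of $z$ with $\rho(w,h(u))=\rho_{P'}(z,u)$ for each neighbor $u$ of $z$. The point $h(z)$ satisfies all the conditions with $u\neq b$. For any such $u$, the set $\{z,b,u\}$ is a triangle of $P'$. By coherence and homogeneity, the conditions for $b$ and $u$ can be satisfied together. So $w$ exists by Lemma~\ref{Lem:Helly}. The converse is symmetric.
\end{proof}

The next lemma says that when one hub moves, another can follow.

\begin{lemma}\label{Lem:Follow}
Let $P$ be a finite coherent network with distinct hubs $b$ and $y$, and let $z$ be a third vertex. Suppose that $P-b$ remains coherent when $\rho_P(z,y)$ is changed to $r$. Then there is a label $s$ such that $P$ remains coherent when $\rho_P(z,y)$ is changed to $r$ and $\rho_P(z,b)$ is changed to $s$.
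\end{lemma}

\begin{proof}
Let $U$ be the set of neighbors of $z$ other than $b$ and $y$. Solve the triangle $\{z,y,b\}$ by $z^*,y^*,b^*\in\bM$. For each $u\in U$ separately, extend this by a point $u^*$ to a solution of the coherent clique $\{z,y,b,u\}$. We ignore the edges inside $U$.

Consider the conditions
\[\rho(w,y^*)=r,\qquad \rho(w,u^*)=\rho_P(z,u)\quad(u\in U).\]
The point $z^*$ satisfies all but the first. The first can be satisfied together with any other, by the hypothesis on $P-b$. So Lemma~\ref{Lem:Helly} gives a common solution $w$. Put $s=\rho(w,b^*)$.

In the changed network, a triangle containing both $z$ and $b$ is solved by $w$, $b^*$ and either $y^*$ or some $u^*$. A triangle omitting $b$ is solvable by hypothesis, and a triangle omitting $z$ has not changed.
\end{proof}

\begin{theorem}\label{Thm:Hub}
Suppose $\cK_0$ is connected. Let $P$ be a finite coherent network with a hub $b$, and put $N=P-b$. Suppose that $N$ is proper and solvable, and that each sort occurring in $N$ is the sort of a hub of $N$. Then $P$ is solvable.
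\end{theorem}

\begin{proof}
We induct on the number of vertices of $N$ which are not hubs. If there are none, then $P$ is complete and coherent, hence solvable. Otherwise let $x$ be such a vertex, and let $a$ be a hub of $N$ of the same sort.

Use an injective solution to identify the vertex set of $N$ with a set $X\subseteq\bM$. Choose a chain $a=y_0,\dots,y_m=x$ as in the definition of connectedness for $X$. Form $N_i$ from $N$ by adding a new hub $y$ with $\rho_{N_i}(y,z)=\rho(y_i,z)$ for $z\in X$. Each $N_i$ is solvable, hence coherent, and $N_i$ and $N_{i+1}$ differ on at most one edge.

We construct coherent networks $P_i$ with hubs $b$ and $y$ such that $P_i-b=N_i$. To get $P_0$, add $y$ to $P$ as a duplicate of $a$. Thus $y$ has the improper label to $a$, and the same labels as $a$ to all other vertices, including $b$. Identifying $y$ with $a$ sends each triangle of $P_0$ to a triangle or an edge of $P$, so $P_0$ is coherent.

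Suppose $P_i$ is given. If $N_{i+1}=N_i$, put $P_{i+1}=P_i$. Otherwise these two networks differ on an edge $zy$, and Lemma~\ref{Lem:Follow} gives $P_{i+1}$ by also changing the edge $zb$. The coherent networks $P_i-y$ and $P_{i+1}-y$ differ at most on $zb$. By Lemma~\ref{Lem:Move}, it follows that $P=P_0-y$ is solvable iff $P_m-y$ is.

In $P_m$ the edge $xy$ is improper. By coherence, $x$ and $y$ have the same label to every other neighbor of $x$, including $b$. So any solution of $P_m-x$ gives a solution of $P_m-y$, by sending $x$ to the image of $y$.

Finally, $(P_m-x)-b=N_m-x$ is proper and solvable. Its hubs include $y$ and all hubs of $N$. It therefore has a hub of each of its sorts, and it has fewer non-hubs than $N$. By induction, $P_m-x$ is solvable.
\end{proof}

\begin{exa}\label{Exa:Circle}
The hubs of $N$ are needed. Fix $n\geq7$. Let $\cK_0$ consist of the finite sets with an antisymmetric labeling $\rho$ of pairs of distinct points by $\mathbb{Z}_n$ such that
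\[\partial(x,y,z):=\rho(x,y)+\rho(y,z)+\rho(z,x)\in\{-1,0,1\}\]
for all distinct $x,y,z$. When amalgamating two points $x,y$ over a base, the values $\rho(x,z)+\rho(z,y)$ pairwise differ by at most $2$. They lie among three consecutive residues, and the middle one serves as $\rho(x,y)$. So $\cK_0$ has strong amalgamation.

For $y\notin X$, the relation $\partial(y,x,x')=1$ is a strict partial order on $X$. We can add $1$ to $\rho(y,\cdot)$ on an up-set by working down from the top, one point at a time. In particular, we can add any constant. Given another point $y'\notin X$, the difference $\rho(y',\cdot)-\rho(y,\cdot)-\rho(y',y)$ is $1$ on an up-set, $-1$ on a down-set, and $0$ elsewhere. It can be removed in the same way, treating the down-set from the bottom. Thus $\cK_0$ is connected.

Now take a cycle $(x_i)_{i\in\mathbb{Z}_n}$ with $\rho(x_i,x_{i+1})=1$. It is solved by $\rho(x_i,x_j)=j-i$. Add a hub $b$ with all $\rho(b,x_i)=0$. This wheel is coherent, and all its induced cycles are solvable. But it has no solution, since the partial order given by $b$ would contain a cycle. So the main theorem applies to $\cK_0$, while the hypotheses of \cite{Cycles} fail.
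\end{exa}

\section{A Ramsey theorem for lists}\label{Sec:Tree}

We first recall the result we need from \cite{Succ}, restricted to trees with one root. We write $T(n)$ for level $n$ of a tree $(T,\preceq)$.

\begin{defin}
An \emph{$\cS$-tree} is a countable finitely branching tree $T$ together with a set $\Sigma$ and an injective partial map $\cS\colon T\times T^{<\omega}\times\Sigma\to T$. For each $a$, the defined values $\cS(a,\bar p,\sigma)$ must be exactly the immediate successors of $a$, and their \emph{parameters} $\bar p$ must have smaller level than $a$.

An injection $\Phi\colon T\to T$ is \emph{shape-preserving} if it maps each level $n$ into a single level $\tilde\Phi(n)$, and whenever $\cS(a,\bar p,\sigma)$ is defined, so is $\cS(\Phi(a),\Phi(\bar p),\sigma)$, with
\[\cS(\Phi(a),\Phi(\bar p),\sigma)\preceq\Phi(\cS(a,\bar p,\sigma)).\]
Such a map preserves $\prec$. It \emph{skips} the levels outside the image of $\tilde\Phi$.
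\end{defin}

\begin{theorem}[{\cite[Theorem 1.6]{Succ}}]\label{Thm:Succ}
Let $\cM$ be a set of shape-preserving maps of an $\cS$-tree $T$ satisfying the following.
\begin{enumerate}
\item[(M1)] $\cM$ contains the identity and is closed under composition and pointwise limits.
\item[(M2)] If $\Phi\in\cM$ skips $m=\tilde\Phi(n)-1\geq0$, then there are $\Phi_1,\Phi_2\in\cM$ such that $\Phi_2$ skips exactly the level $m$ and $\Phi_2\circ\Phi_1=\Phi$ on $T({\leq}n)$.
\item[(M3)] For all $n<m$, some $\Phi\in\cM$ skips exactly the level $m$ and satisfies $\Phi(b)=\cS(b,\bar p,\sigma)$ whenever $a\in T(n)$, $b\in T(m)$ and $\cS(a,\bar p,\sigma)\preceq b$.
\end{enumerate}
Then for every $k$ and every finite coloring of $\{\Phi|_{T(\leq k)}:\Phi\in\cM\}$, there is $\Psi\in\cM$ such that the maps $\Psi\circ\Phi|_{T(\leq k)}$, for $\Phi\in\cM$, all have the same color.
\end{theorem}

\textbf{We now fix} a finite set $A\subseteq\bM$ containing a point of every sort. By strong amalgamation, we may assume $\bK\subseteq\bM\setminus A$. For $x,y\in\bM\setminus A$, possibly equal, let $\lambda(x,y)$ be the type of $(x,y)$ over $A$. Let $\Lambda$ be the finite set of these types. Our alphabet is
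\[\Sigma=(\cH\cup\{0\})\times\Lambda,\]
where $0$ is a new symbol meaning ``no edge.'' We write $\sigma=(\sigma^{\cH},\sigma^\Lambda)$. The first component will take care of $\cF$, and the second of the triangles.

\begin{defin}
A \emph{list} of length $n$ is a sequence $E=(e_0,\dots,e_{n-1})$ of words over $\Sigma$ such that each $e_v$ is empty or has length less than $v$. Its graph $G(E)$ has vertex set $n$, with an edge $(v,u)$ labeled $e_v(u)^{\cH}$ whenever $u<|e_v|$ and $e_v(u)^{\cH}\neq0$.

Suppose $X$ is a finite graph with labels from $\cH$, and $\tau\colon X\to\Sigma^n$. Then $E[X,\tau]$ is the disjoint union of $G(E)$ and $X$, together with an edge $(x,u)$ labeled $\tau(x)(u)^{\cH}$ whenever this is not $0$.
\end{defin}

Members of $\cF$ are cliques. So a graph is $\cF$-free whenever it has a label-preserving homomorphism to an $\cF$-free graph.

Let $T$ be the tree of pairs $(E,t)$, where $E$ is a list and $t\in\Sigma^{|E|}$, ordered by initial segments in both coordinates. For $(E,t)\in T(n)$, put
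\[\cS((E,t),\bar p,\sigma)=(E\cat e,\,t\cat\sigma)\]
in two cases: when $\bar p$ and $e$ are both empty, and when $\bar p$ is a single node $(E|_m,e)$ with $0<m<n$. This makes $T$ an $\cS$-tree.

\begin{defin}\label{Def:Monoid}
Let $\cM$ consist of the shape-preserving maps $\Phi$ which fix the root and satisfy the following for each $n$ and each list $E$ of length $n$.
\begin{enumerate}
\item[(A1)] The list of $\Phi(E,t)$ does not depend on $t$. We write $\Phi(E,t)=(\Phi(E),\Phi_E(t))$.
\item[(A2)] For each $j<\tilde\Phi(n)$ there is $i<n$ with $\Phi_E(t)(j)^\Lambda=t(i)^\Lambda$ for all $t\in\Sigma^n$.
\item[(A3)] If $E[X,\tau]$ is $\cF$-free, then so is $\Phi(E)[X,\Phi_E\circ\tau]$.
\end{enumerate}
\end{defin}

For $\Phi\in\cM$ and $v<|E|$, shape preservation gives
\begin{equation}\label{Eq:Shape}
\Phi_E(t)(\tilde\Phi(v))=t(v),\qquad \Phi(E)(\tilde\Phi(v))=\Phi_{E|_{|e_v|}}(e_v).
\end{equation}
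In particular, $\tilde\Phi$ and the identity on $X$ define a label-preserving homomorphism from $E[X,\tau]$ to $\Phi(E)[X,\Phi_E\circ\tau]$.

\begin{lemma}\label{Lem:Extend}
Suppose $\Phi\colon T({\leq}n)\to T$ meets all requirements of Definition~\ref{Def:Monoid}, including shape preservation, as far as they concern nodes of level at most $n$. Then the rule
\[\Phi(\cS(a,\bar p,\sigma))=\cS(\Phi(a),\Phi(\bar p),\sigma)\qquad(a\in T({\geq}n))\]
extends $\Phi$ to a member of $\cM$.
\end{lemma}

\begin{proof}
We proceed level by level. The map built so far preserves $\prec$ and satisfies (A1). So for a parameter $p$, the list of $\Phi(p)$ is a nonempty proper initial segment of the list of $\Phi(a)$, and the right side is defined. The rule maintains (A1), and it maintains injectivity because $\cS$ is injective.

Let $E$ be a list of length greater than $n$, and put $E_0=E|_n$. Then $\Phi_E(t)$ is $\Phi_{E_0}(t|_n)$ followed by the rest of $t$, which gives (A2).

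For (A3), let $X'$ be the subgraph of $E[X,\tau]$ on $X\cup\{v:n\leq v<|E|\}$. Put $\tau'(x)=\tau(x)|_n$ for $x\in X$. Let $\tau'(v)$ be $e_v$, cut to length $n$ or padded to that length with letters whose first component is $0$. Then $E[X,\tau]=E_0[X',\tau']$, and $\Phi(E)[X,\Phi_E\circ\tau]$ is isomorphic to a subgraph of $\Phi(E_0)[X',\Phi_{E_0}\circ\tau']$. So (A3) for $E_0$ implies (A3) for $E$.
\end{proof}

\begin{defin}
Let $E$ be a list of length $m\geq1$. A \emph{partial insertion} at $E$ consists of a word $e$ of length less than $m$ and a map $\gamma\colon D\to\Sigma$, where $D\subseteq\Sigma^m$, satisfying the following.
\begin{enumerate}
\item[(I1)] There is $i<m$ with $\gamma(t)^\Lambda=t(i)^\Lambda$ for all $t\in D$.
\item[(I2)] If $\tau\colon X\to D$ and $E[X,\tau]$ is $\cF$-free, then so is $(E\cat e)[X,\tau^\gamma]$, where $\tau^\gamma(x)=\tau(x)\cat\gamma(\tau(x))$.
\end{enumerate}
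\end{defin}

\begin{lemma}\label{Lem:Insert}
Fix $m\geq1$, and choose a partial insertion at each of some lists of length $m$. Then there is $\Phi\in\cM$, skipping exactly the level $m$, with $\Phi(E,t)=(E\cat e,t\cat\gamma(t))$ whenever $(e,\gamma)$ was chosen at $E$ and $\gamma(t)$ is defined.
\end{lemma}

\begin{proof}
At the remaining lists, take $e$ and $D$ empty. Extend each $\gamma$ to $\Sigma^m$ by setting $\gamma(t)=(0,t(i)^\Lambda)$ for $t\notin D$, with $i$ as in (I1). Then (I2) still holds. Indeed, a new copy of a member of $\cF$ must contain the vertex $m$, so it can only use those $x\in X$ with $\tau(x)\in D$. Define $\Phi$ to be the identity below level $m$, use the stated formula on level $m$, and apply Lemma~\ref{Lem:Extend}.
\end{proof}

\begin{prop}\label{Prop:Axioms}
The set $\cM$ satisfies (M1), (M2) and (M3).
\end{prop}

\begin{proof}
All requirements of Definition~\ref{Def:Monoid} hold for the identity and are preserved by composition. Each instance concerns finitely many nodes, so they pass to pointwise limits. This gives (M1).

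For (M3), at each list $E$ of length $m$ take $e=e_n$ and $\gamma(t)=t(n)$. Sending $m$ to $n$ defines a homomorphism from $(E\cat e)[X,\tau^\gamma]$ to $E[X,\tau]$, so (I2) holds. Now apply Lemma~\ref{Lem:Insert}.

For (M2), suppose $\Phi$ skips $m=\tilde\Phi(n)-1$. Then $n\geq1$ and $m>\tilde\Phi(n-1)$. Let $\Phi_1$ agree with $\Phi$ below level $n$, and for $a\in T(n)$ let $\Phi_1(a)$ be the predecessor of $\Phi(a)$ on level $m$. If $a=\cS(a_0,\bar p,\sigma)$, this node still extends $\cS(\Phi(a_0),\Phi(\bar p),\sigma)$. So $\Phi_1$ is injective and shape-preserving on $T({\leq}n)$. It inherits (A1)--(A3), and Lemma~\ref{Lem:Extend} extends it to a member of $\cM$.

By \eqref{Eq:Shape}, a list $E$ of length $n$ can be recovered entry by entry from $\Phi_1(E)$, and $t$ can be recovered from $\Phi_E(t)|_m$. At the list $\Phi_1(E)$, let $e$ be the last entry of $\Phi(E)$, and put
\[\gamma(\Phi_E(t)|_m)=\Phi_E(t)(m)\qquad(t\in\Sigma^n).\]
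Condition (I1) follows from (A2) and \eqref{Eq:Shape}. For (I2), suppose $\Phi_1(E)[X,(\Phi_1)_E\circ\tau]$ is $\cF$-free. Then so is $E[X,\tau]$, which maps into it, and then so is $\Phi(E)[X,\Phi_E\circ\tau]$ by (A3). Lemma~\ref{Lem:Insert} now gives $\Phi_2$.
\end{proof}

\section{A network of words}\label{Sec:Words}

A \emph{marked node} is a triple $(E,t,c)$ with $(E,t)\in T$ and $c<|t|$. Its \emph{height} is $|t|$. It stands for a point which is about to be added to the list $E$ as the entry $t|_c$. Each $\Phi\in\cM$ acts injectively on marked nodes by
\[\Phi(E,t,c)=(\Phi(E),\Phi_E(t),\tilde\Phi(c)).\]

\begin{defin}
The vertices of the network $W$ are the marked nodes $w=(E,t,c)$ satisfying the following.
\begin{enumerate}
\item[(V1)] $G(E\cat t|_c)$ is $\cF$-free.
\item[(V2)] The types $t(j)^\Lambda$, for $j<|t|$, all give their first coordinate the same type over $A$.
\end{enumerate}
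We denote the type in (V2) by $\mathrm{tp}(w)$. It determines the sort of $w$.

Let $w=(E,t,c)$ have height $n$, and let $w'=(E',t',c')$ with $n<c'$. Let $r$ be the label determined by $t'(n)^\Lambda$. We join $w'$ to $w$, with $\rho_W(w',w)=r$, if the following hold.
\begin{enumerate}
\item[(E1)] $E\cat t|_c$ is an initial segment of $E'$.
\item[(E2)] The label $r$ is proper, and if $r\in\cH$, then $t'(n)^{\cH}=r$.
\item[(E3)] For each $j<n$ there are $x',x,b\in\bM\setminus A$ with
\[\lambda(x',x)=t'(n)^\Lambda,\qquad\lambda(x',b)=t'(j)^\Lambda,\qquad\lambda(x,b)=t(j)^\Lambda.\]
\end{enumerate}
There are no other edges.
\end{defin}

Since $n\geq1$, condition (E3) shows that the two coordinates of $t'(n)^\Lambda$ have types $\mathrm{tp}(w')$ and $\mathrm{tp}(w)$. So $W$ is a proper network.

\begin{prop}\label{Prop:Action}
Every $\Phi\in\cM$ maps $W$ into $W$ and preserves sorts, edges and their labels.
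\end{prop}

\begin{proof}
Let $w=(E,t,c)\in W$ have height $n$. By \eqref{Eq:Shape}, the list $\Phi(E)\cat\Phi_E(t)|_{\tilde\Phi(c)}$ is an initial segment of $\Phi(E\cat t|_c)$. Hence (E1) is preserved, and so is (V1), by (A3) with $X$ empty. Condition (V2) and the type $\mathrm{tp}(w)$ are preserved by (A2).

Suppose $w'=(E',t',c')$ is joined to $w$ as above. The letter of $\Phi_{E'}(t')$ at position $\tilde\Phi(n)$ is $t'(n)$, which takes care of the label and of (E2). Below this position, $\Phi_{E'}(t')$ agrees with $\Phi_E(t'|_n)$. For $j<\tilde\Phi(n)$, condition (A2) supplies a single $i<n$ which works for both $t$ and $t'|_n$. So (E3) for the images at $j$ is just (E3) for $w'$ and $w$ at $i$.
\end{proof}

\begin{theorem}\label{Thm:Solve}
If $\cK_0$ is connected, there is an injection $\kappa\colon W\to\bK$ preserving sorts and the labels of edges.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{Lem:Complete}. Suppose the vertices $w_i=(E_i,t_i,c_i)$, for $i\leq k$, form a clique with labels in $\cH$ and heights $n_0<\dots<n_k$. By (E1), the list $E=E_k\cat t_k|_{c_k}$ has the entry $t_i|_{c_i}$ at position $n_i$. For $i<j$, we have $n_i<c_j$ and $t_j(n_i)^{\cH}=\rho_W(w_j,w_i)$. So the clique has a copy in $G(E)$. By (V1), it follows that $W$ is $\cF$-free.

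For finite $O\subseteq W$, let $O^A$ be the network obtained by adding the structure $A$ and joining each $w\in O$ to it according to $\mathrm{tp}(w)$. This network is proper, and the points of $A$ are hubs of all sorts. We show by induction on $|O|$ that $O^A$ is solvable. By homogeneity, solutions can always be taken to fix $A$ pointwise.

The case $O=\emptyset$ is clear. Otherwise let $n$ be the least height in $O$. For each type $q$ over $A$ of a point of $\bM\setminus A$, put
\[O_q=\{(E,t,c)\in O: |t|>n\text{ and the second coordinate of }t(n)^\Lambda\text{ has type }q\}.\]
By (E3) at position $n$, there are no edges between different sets $O_q$. By induction, each $O_q^A$ is solvable.

Form $P_q$ by adding a hub $b$ to $O_q^A$. Join $b$ to $A$ according to $q$, and join each $(E,t,c)\in O_q$ to $b$ according to $t(n)^\Lambda$. We claim that $P_q$ is coherent. Triangles omitting $b$ lie in $O_q^A$. A triangle containing $b$ and meeting $A$ is solved by realizing $q$ or the relevant type $t(n)^\Lambda$. A triangle consisting of $b$ and an edge of $O_q$ is solved by (E3) at position $n$. So Theorem~\ref{Thm:Hub} gives a solution $h_q$ of $P_q$ fixing $A$.

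The vertices $w\in O$ of height $n$ are pairwise non-adjacent. If $w'\in O$ is adjacent to such a $w$, then $w'\in O_q$ for $q=\mathrm{tp}(w)$, and $\rho_W(w',w)=\rho_{P_q}(w',b)$. We therefore solve $O^A$ by using $h_q$ on each $O_q$ and sending each $w$ of height $n$ to $h_{\mathrm{tp}(w)}(b)$.
\end{proof}

\section{Envelopes}\label{Sec:Envelopes}

We now find a copy of $\bK$ in $W$ whose $n$-element subsets are all images, under members of $\cM$, of marked nodes of bounded height. As in \cite{Zuc}, each point of $\bK$ is preceded by auxiliary copies of the small sets in which it comes last.

Enumerate $\bK=\{v_k:k<\omega\}$, and let $d\geq1$ bound the sizes of the members of $\cF$. We divide $\omega$ into consecutive intervals and define $\pi\colon\omega\to\bK$ in stages. At stage $k$, for each $I\subseteq\{v_0,\dots,v_k\}$ with $v_k\in I$ and $|I|\leq d$, we take an interval which $\pi$ maps bijectively onto $I$. These intervals are called \emph{gadgets}. We end the stage with a single \emph{real} point, which $\pi$ sends to $v_k$.

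Let $Y$ be the following graph on $\omega$. For $i<j$, there is an edge $(j,i)$ labeled $\rho(\pi(j),\pi(i))$ if this label lies in $\cH$ and either $j$ is real or $i$ and $j$ lie in the same gadget. The map $\pi$ is a homomorphism, so $Y$ is $\cF$-free.

Fix any $\lambda_0\in\Lambda$. For $i\leq j$, define a letter $\sigma(j,i)$ as follows. Its first component is the label of $(j,i)$ in $Y$, or $0$ if there is no edge. Its second component is $\lambda(\pi(j),\pi(i))$ if $j$ is real, and $\lambda_0$ otherwise. Define $t_j\in\Sigma^{2j+1}$ by
\[t_j(2i)=(0,\sigma(j,i)^\Lambda)\quad(i\leq j),\qquad t_j(2i+1)=\sigma(j,i)\quad(i<j).\]
Let $E^*$ be the infinite list with $e_{2j}$ empty and $e_{2j+1}=t_j|_{2j}$. Its graph is a copy of $Y$ on the odd numbers, and the even numbers are isolated. For real $j$, put
\[\iota(\pi(j))=(E^*|_{2j+1},\,t_j,\,2j).\]

\begin{lemma}\label{Lem:Copy}
The map $\iota$ sends $\bK$ onto a clique of $W$ and preserves sorts and labels.
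\end{lemma}

\begin{proof}
Condition (V1) holds because $Y$ is $\cF$-free, and (V2) holds with the type of $\pi(j)$ over $A$. Let $i<j$ be real. Then $2i+1<2j$, and (E1) holds by the definition of $E^*$. The letter $t_j(2i+1)=\sigma(j,i)$ gives the label $\rho(\pi(j),\pi(i))$ and satisfies (E2). Finally, (E3) at position $2l$ or $2l+1$ is witnessed by $\pi(j),\pi(i),\pi(l)$.
\end{proof}

\begin{lemma}\label{Lem:Gadgets}
For each $n$ there is $D_n$ with the following property. Every set $S$ of $n$ real points can be enlarged, by adding whole gadgets, to a set $Z$ with $|Z|\leq D_n$ such that:
\begin{enumerate}
\item[$(*)$] for each clique $C$ of $Y$ with $1\leq|C|\leq d$, there is a label-preserving bijection $\theta$ from $C$ onto a clique in $Z$ with $\max\theta[C]\leq\max C$ and
\[\lambda(\pi(s),\pi(\theta(i)))=\lambda(\pi(s),\pi(i))\qquad(s\in S,\ i\in C).\]
\end{enumerate}
\end{lemma}

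\begin{proof}
Call two such cliques equivalent if some label-preserving bijection between them satisfies the displayed equations. The number of classes is bounded in terms of $n$, $d$ and $|\Sigma|$. In each class, choose a clique $C$ whose maximum $j$ is least.

If $j$ were real, the gadget for $\pi[C]$ would be an equivalent clique lying below $j$. So $j$ lies in a gadget. All neighbors of $j$ below $j$ lie in this gadget, which therefore contains $C$. Let $Z$ be the union of $S$ and these gadgets.
\end{proof}

\begin{theorem}\label{Thm:Envelope}
For every $n$-element set $B\subseteq\bK$, there is $\Phi\in\cM$ such that each member of $\iota[B]$ is the image under $\Phi$ of a marked node of height at most $2D_n$.
\end{theorem}

\begin{proof}
Let $S$ be the set of real points with $\pi[S]=B$, and take $Z$ from Lemma~\ref{Lem:Gadgets}. Applying $(*)$ to $\{0\}$ shows that $0\in Z$. Call the positions $2j$ and $2j+1$ \emph{spare} if $j\notin Z$ and $j<\max Z$. We will delete the spare positions and restore them by insertions.

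Let $m\in\{2j,2j+1\}$ be spare. We claim that $e=e_m$ and
\[\gamma(t_z|_m)=t_z(m)\qquad(z\in Z,\ z>j)\]
define a partial insertion at $E^*|_m$. Apply $(*)$ to $\{j\}$ and put $i=\theta(j)$, so that $i<j$. Then $\sigma(z,i)=\sigma(z,j)$ for all $z\in Z$ above $j$. For real $z$, this holds because $z\in S$ and these letters are determined by their second components. Otherwise, the gadget of $z$ is an interval contained in $Z$, so it lies above $j$, and both letters equal $(0,\lambda_0)$. Hence $\gamma$ is well defined, and (I1) holds with the position $2i+1<m$.

If $m$ is even, the new vertex is isolated and (I2) is clear. Let $m=2j+1$, and let $\tau(x)=t_{z(x)}|_m$ for $x\in X$, where $z(x)\in Z$ and $z(x)>j$. Suppose that $(E^*|_{m+1})[X,\tau^\gamma]$ contains a copy of a member of $\cF$ through $m$. Its vertices outside $X$ are the positions $2l+1$ for $l$ in a clique $C$ of $Y$ with maximum $j$. Each of its vertices $x\in X$ is adjacent to $m$, so $z(x)\in S$. Take $\theta$ for $C$ as in $(*)$. Since $j\notin Z$, the clique $\theta[C]$ lies strictly below $j$. Replacing $C$ by $\theta[C]$ gives a copy of the same member of $\cF$ in $(E^*|_m)[X,\tau]$. This proves (I2) and the claim.

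Let $\Phi_m\in\cM$ be given by Lemma~\ref{Lem:Insert} for this single partial insertion. List the spare positions as $m_1>\dots>m_p$. For $z\in Z$, put $a_z^0=(E^*|_{2z+1},t_z)$. Obtain the node $a_z^l$ from $a_z^0$ by deleting the positions $m_1,\dots,m_l$ from the list, from the word $t_z$, and from all remaining entries of the list.

We check that $\Phi_{m_l}(a_z^l)=a_z^{l-1}$. Write $m=m_l$. If $2z+1<m$, both nodes equal $a_z^0$, which $\Phi_m$ fixes. Otherwise $a_z^l$ extends $(E^*|_m,t_z|_m)$. Each nonempty entry of its list from position $m$ on comes from $t_{z'}|_{2z'}$ for some $z'\in Z$ with $2z'>m$, so it begins with $t_{z'}|_m$. By the rule in Lemma~\ref{Lem:Extend}, the map $\Phi_m$ restores the entry $e_m$, the letter $t_z(m)$, and the letter $t_{z'}(m)$ in each of these entries, and it changes nothing else.

So $\Phi=\Phi_{m_1}\circ\dots\circ\Phi_{m_p}$ sends $a_z^p$ to $a_z^0$ for every $z\in Z$. The level $k_z$ of $a_z^p$ is less than $2|Z|$. The map $\tilde\Phi$ enumerates the positions which are not spare, and these include $2z$ and $2z+1$. Hence $\tilde\Phi(k_z-1)=2z$. For $z\in S$, it follows that $\Phi$ sends $a_z^p$, marked at $k_z-1$, to $\iota(\pi(z))$.
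\end{proof}

\section{Ramsey theorems for structures}\label{Sec:Structures}

\begin{proof}[Proof of the main theorem]
By Proposition~\ref{Prop:WEI}, we may assume that $\cK_0$ is connected. Let $\kappa$ be as in Theorem~\ref{Thm:Solve}. Fix $\bB\in\cK$, and put $k=2D_{|\bB|}$. Let $\Omega$ be the finite set of maps from $\bB$ to the marked nodes of height at most $k$. We show that $\bB$ has big Ramsey degree at most $|\Omega|$.

Let $\chi$ be a finite coloring of $\emb(\bB,\bK)$. For $\Phi\in\cM$, define a function $\xi_\Phi$ on $\Omega$ as follows. If $\Phi\circ u$ takes values in $W$ and $\kappa\circ\Phi\circ u\in\emb(\bB,\bK)$, put
\[\xi_\Phi(u)=\chi(\kappa\circ\Phi\circ u).\]
Otherwise let $\xi_\Phi(u)$ be a fixed extra color. The function $\xi_\Phi$ depends only on $\Phi|_{T(\leq k)}$, and there are finitely many possibilities for it. By Theorem~\ref{Thm:Succ} and Proposition~\ref{Prop:Axioms}, there are $\Psi\in\cM$ and $\xi$ with $\xi_{\Psi\circ\Phi}=\xi$ for all $\Phi\in\cM$.

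Put $\eta=\kappa\circ\Psi\circ\iota$. By Lemma~\ref{Lem:Copy}, Proposition~\ref{Prop:Action} and Theorem~\ref{Thm:Solve}, we have $\eta\in\emb(\bK,\bK)$. Given $f\in\emb(\bB,\bK)$, Theorem~\ref{Thm:Envelope} yields $\Phi\in\cM$ and $u\in\Omega$ with $\iota\circ f=\Phi\circ u$. Then
\[\chi(\eta\circ f)=\chi(\kappa\circ\Psi\circ\Phi\circ u)=\xi(u).\]
So $\chi$ takes at most $|\Omega|$ values on $\eta\circ\emb(\bB,\bK)$.
\end{proof}

\begin{cor}
Let $\cK$ be as in the main theorem, with limit $\bK$.
\begin{enumerate}
\item $\cK$ has a precompact Ramsey expansion, and $\aut(\bK)$ has metrizable universal minimal flow.
\item Every relational structure interpretable in $\bK$ without parameters has finite big Ramsey degrees.
\end{enumerate}
\end{cor}

\begin{proof}
Small Ramsey degrees are bounded by big ones. By \cite{ZucUMF}, a \fr class has finite small Ramsey degrees iff the automorphism group of its limit has metrizable universal minimal flow, and in that case it has a precompact Ramsey expansion. This gives item 1.

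For item 2, let $\mathbf{N}$ be interpreted on a quotient of a definable subset of $\bK^m$. Since $\bK$ has quantifier elimination, each self-embedding of $\bK$ induces one of $\mathbf{N}$. A coloring of $n$-tuples from $\mathbf{N}$ pulls back to a coloring of $mn$-tuples from $\bK$. These fall into finitely many types, and we apply the main theorem to each type in turn.
\end{proof}

\begin{rem}
Connectedness enters the proof only through Theorem~\ref{Thm:Hub}. If a finite network is solvable whenever its induced cycles are, then the conclusion of that theorem is immediate, since an induced cycle through a hub is a triangle. So the proof also applies to strong amalgamation classes with this property, connected or not.
\end{rem}

Two questions remain. We do not know whether connectedness can be dropped altogether. In the presence of a definable equivalence relation, a hub may have to change its labels on a whole class at once, and Lemma~\ref{Lem:Move} does not cover such a move. We also do not know whether every finitely constrained \fr class in a finite binary language has finite big Ramsey degrees.

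\end{document}
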